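\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=30mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\clf}{\mathcal F}
\newcommand{\clg}{\mathcal G}
\newcommand{\cly}{\mathcal Y}
\newcommand{\cld}{\mathcal D}
\newcommand{\veps}{\varepsilon}
\newcommand{\tv}{\mathrm{TV}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\title[Accurate Filters are Gaussian]{Accurate Small Noise Filters are Gaussian: A Sharp Threshold for the Extended Kalman Filter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Nonlinear filtering, small noise, extended Kalman filter, Bernstein--von Mises theorem, hypercontractivity, computational lower bounds}
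\subjclass[2020]{60G35, 93E11, 60F10, 68Q17}

\begin{document}
\begin{abstract}
We study nonlinear filters for diffusions whose signal and observation noises are nondegenerate and of size $\veps$. Suppose that the noise is additive, that the drift and the observation function have $L$-Lipschitz derivatives, and that some estimator, however complicated, follows the signal to within $r$. We prove that the filter is then within expected total variation distance $2Lr^3/\veps^2$ of a Gaussian law, at all times and in every dimension. When $Lr^3/\veps^2$ is small, the extended Kalman filter follows the signal to within $2r$ and reproduces the true filter over exponentially long horizons. No observability, stability or ergodicity is assumed, nor any bound on the Riccati equation. The threshold $r=\veps^{2/3}$ is sharp. At the threshold the extended Kalman filter can lose a scalar signal. Just above it, a signal that can be tracked in principle may be impossible to track at polynomial cost. We also give versions of the positive results for uniformly elliptic state dependent noise.
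\end{abstract}
\maketitle

\section{Introduction}
This paper asks when a nonlinear filter with small noise may be replaced by the solution of a linearized least squares problem. That replacement is the basis of the extended Kalman filter (EKF) and of incremental 4DVAR. It is used over long horizons, in high dimension, and for unstable, partially observed dynamics. Its known justifications need a fixed horizon, special structure of the model, or bounds on the output of the algorithm itself. We show that one condition can take the place of all these, namely that the signal can be tracked accurately by some method. We also find the exact order of accuracy that is needed.

We use the model of Reddy, Budhiraja and Apte \cite{RBA}. The signal $X$ in $\RR^d$ and the observation $Y$ in $\RR^l$ satisfy
\begin{equation}\label{model}
dX_t=b(X_t)dt+\veps\sigma(X_t)dW_t,\qquad dY_t=h(X_t)dt+\veps\,dB_t,\qquad Y_0=0.
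\end{equation}
Here $(W,B)$ is a standard Brownian motion on a filtered standard probability space $(\Omega,\clf,\{\clf_t\},\PP)$ and $X_0$ is $\clf_0$-measurable. Write $f=(b,h):\RR^d\to\RR^{d+l}$. Most of our results are stated under the following condition.

\begin{assumption}\label{A1} We require three properties.
\begin{enumerate}[(a)]
\item The noise is additive: $\sigma=I$.
\item The map $f$ is differentiable and $|Df(x)-Df(z)|\le L|x-z|$ for all $x,z$.
\item $\EE|X_0|^4<\infty$ and $\sup_x\langle x,b(x)\rangle/(1+|x|^2)<\infty$.
\end{enumerate}
\end{assumption}

Part (c) only ensures that $\EE\sup_{s\le t}|X_s|^4<\infty$. Its constants enter none of our bounds, and neither does the size of $Df$. Quadratic drifts such as those of the Lorenz models are allowed. State dependent $\sigma$ is treated in Theorem \ref{thm:mult}.

Let $\{\cly_t\}$ be the completed filtration of $Y$. The filter is the weakly continuous version of $\pi_t=\PP(X_t\in\cdot\mid\cly_t)$. An \emph{estimator} is any $\{\cly_t\}$-adapted process $Z$ in $\RR^d$. If some estimator has error at most $r$, the relevant parameter is
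\begin{equation}\label{kappa}
\kappa\doteq Lr^3/\veps^2 .
\end{equation}
Theorem \ref{thm:bvm} shows that $\pi_t$ is within $2\kappa$ of a Gaussian law, uniformly in time and dimension. Theorem \ref{thm:ekf}, the main result, shows that the EKF computes this law for as long as accurate tracking is possible. The exceptional observation paths have probability of order $e^{-c/\kappa^2}$ per time interval of length $r^2/\veps^2$. Theorem \ref{thm:sharp} gives the converse statements. For bounded $L$ and a target accuracy $r=\veps^\alpha$ the outcome is as follows.
\begin{itemize}
\item If $\alpha>2/3$ and the accuracy is attainable, then the EKF attains it up to a factor $2$ and is asymptotically Bayes optimal.
\item At the scale $\veps^{2/3}$ the filter need not be Gaussian, and the EKF can make errors of order one.
\item If $\alpha<2/3$, there are models of polynomial size in which the accuracy is attainable, but even an error of $1$ requires $\exp(\veps^{-c})$ evaluations of the model.
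\end{itemize}

\medskip
\noindent{\bf Notation.} We write $|\cdot|$ for the Euclidean norm and the operator norm, and $A^\dagger$ for a transpose. Gaussian laws $N(m,\Sigma)$ may be degenerate, so a known initial state is a Gaussian initial law. Relative entropy is $R(\nu\|\gamma)$ and $\|\nu-\gamma\|_\tv=\sup_A|\nu(A)-\gamma(A)|$. Pinsker's inequality reads $2\|\nu-\gamma\|_\tv^2\le R(\nu\|\gamma)$. If $\mu$ has second moments, $\mu^G$ is the Gaussian law with the same mean and covariance, and
\[
\cld(\mu)\doteq R(\mu\|\mu^G)=\min\{R(\mu\|\gamma):\gamma\text{ Gaussian}\}.
\]
Unless stated otherwise, $c$ and $C$ are positive universal constants that may change from line to line.

\medskip
\noindent{\bf Relation with earlier work.}
Mortensen \cite{Mor} proposed a least squares formulation of filtering, which was obtained as a small noise limit in \cite{Hij,JB}. The paper \cite{RBA} proves a large deviation principle for departures of the filter from its variational limit. These results concern a fixed model and a fixed horizon, and they describe the filter on the logarithmic scale. We also bound the probability of such departures, but in total variation, with constants independent of the model, and on horizons that grow as $\veps\to0$. Our approximation is the recursively linearized least squares estimate, and we make no claim about the global minimizer of Mortensen's functional. Unlike \cite{RBA}, we need nondegenerate signal noise.

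The closest earlier work is that of Picard \cite{Pic}. He proves efficiency of the EKF and asymptotic normality of the filter under detectability and stability conditions. Error bounds for the EKF are also known under uniform observability \cite{Kre}, for contractive or essentially fully observed systems \cite{DKT,KBMS}, and under assumed bounds on the solution of its Riccati equation \cite{RGYU}. Here such a bound is a conclusion.

Ensemble Kalman filters are compared with the true filter for nearly linear models in \cite{CMSV}. Del Moral and Gerber \cite{DG} obtain time uniform total variation bounds for a linearized Kalman filter in discrete time. Their sensor is linear and injective, and their bound is small when the Jacobian of the dynamics has small global oscillation. Kurisaki \cite{Kur} computes higher order expansions for small signal noise. Nguyen and Park \cite{NP} use a logarithmic Sobolev inequality to prove stability of filters for linear detectable models. We know of no earlier result that derives Gaussianity or optimality of the EKF from accuracy alone.

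Several tools are borrowed. Relative entropy was used to compare filters of different models by Clark, Ocone and Coumarbatch \cite{COC}. Lemma \ref{lem:hyper} is the known entropic form (cf.\ \cite{CC}) of Nelson's theorem \cite{Nel}. The idea of hiding a one-way function in the orthants of the state space comes from the work of Gupta et al.\ \cite{GJPPX} on posterior sampling.

\medskip
\noindent{\bf Proof idea.}
Noise of size $\veps$ spreads over a distance $r$ in time $r^2/\veps^2$. A Gaussian filter of width $r$ must therefore forget its past within that time, whatever the dynamics and the sensor are (Lemma \ref{lem:corr}). Linearization changes the drift by $Lr^2$, which produces relative entropy at rate $L^2r^4/\veps^2$. The product of these two quantities is $\kappa^2$. Hypercontractivity turns this balance into an inequality without dimensional constants. For the EKF we then close a loop. While its covariance is bounded, the EKF is close to the true filter. Since the true filter is concentrated, this closeness gives a better bound on the covariance.

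\medskip
\noindent{\bf Organization.}
Section \ref{sec:main} states the results. Section \ref{sec:ent} contains the entropy inequality and the correlation bound. Two key lemmas on perturbed linear systems are stated in Section \ref{sec:key} and proved in Section \ref{sec:pfkey}. The positive results are deduced in Section \ref{sec:pfmain}, and sharpness is proved in Section \ref{sec:sharp}.

\section{Setting and Main Results}\label{sec:main}
Throughout, $\kappa$ is given by \eqref{kappa}. The first result says that an accurate filter is nearly Gaussian.

\begin{theorem}\label{thm:bvm}
Let Assumption \ref{A1} hold. Let $t,r>0$, and suppose that some estimator satisfies $\EE|X_s-Z_s|^4\le r^4$ for all $s\le t$. Then
\[
\Big(\EE\sqrt{\cld(\pi_t)}\Big)^2\le 8\kappa^2+16\,(1+\veps^2t/r^2)^{-3/2}\,\cld(\pi_0).
\]
In particular, if $X_0$ is Gaussian, then $\EE\|\pi_t-\pi_t^G\|_\tv\le 2Lr^3/\veps^2$.
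\end{theorem}

We now define the EKF. Let $X_0$ have law $N(m_0,\veps^2P_0)$ and fix a step $\Delta\ge0$. Put $[t]=\Delta\lfloor t/\Delta\rfloor$ if $\Delta>0$ and $[t]=t$ if $\Delta=0$. With $z_t=m_{[t]}$, and with $b,h,Db,Dh,\sigma$ evaluated at $z_t$, let
\begin{equation}\label{ekf}
\begin{aligned}
dm_t&=\big(b+Db\,(m_t-z_t)\big)dt+P_tDh^\dagger\big(dY_t-(h+Dh\,(m_t-z_t))dt\big),\\
\dot P_t&=Db\,P_t+P_tDb^\dagger+\sigma\sigma^\dagger-P_tDh^\dagger Dh\,P_t .
\end{aligned}
\end{equation}
These equations have a unique solution up to a possible explosion time. Set $\gamma_t=N(m_t,\veps^2P_t)$. The case $\Delta=0$ is the usual EKF, while for $\Delta>0$ the model is evaluated once per step. By the least squares interpretation of the Kalman--Bucy filter, $m_t$ is Mortensen's estimate for the model linearized along $z$.

\begin{theorem}\label{thm:ekf}
There is a universal constant $c>0$ with the following property. Let Assumption \ref{A1} hold with $X_0$ Gaussian. Let $r,T>0$, let $S\le T$ be a $\{\cly_t\}$-stopping time, and let $Z$ be any continuous estimator. Put
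\[
p\doteq\PP\Big(\sup_{t\le S}\big(|X_t-Z_t|\vee|X_t-X_{[t]}|\big)>r\Big).
\]
Then for every $\delta\in(0,1/6]$, outside an event of probability at most
\begin{equation}\label{prob}
\frac{5p}{\delta}+9\Big(1+\frac{\veps^2T}{r^2}\Big)\exp\Big(-\frac{c\,\delta^2}{\kappa^2}\Big),
\end{equation}
the EKF does not explode on $[0,S]$ and, for all $t\le S$,
\begin{equation}\label{concl}
\|\pi_t-\gamma_t\|_\tv\le\delta,\qquad |X_t-m_t|\le2r,\qquad \veps^2\tr P_t\le40r^2 .
\end{equation}
\end{theorem}

The first bound in \eqref{concl} gives approximate Bayes optimality for all bounded bowl-shaped losses at once. Indeed, let $\ell:\RR^d\to[0,1]$ be even with convex sublevel sets. By Anderson's inequality, $m_t$ minimizes $z\mapsto\int\ell(x-z)\gamma_t(dx)$. Hence
\[
\int\ell(x-m_t)\,\pi_t(dx)\le\inf_z\int\ell(x-z)\,\pi_t(dx)+2\delta .
\]
The next statement is immediate from \eqref{prob}.

\begin{corollary}\label{cor}
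Consider models satisfying Assumption \ref{A1} with Gaussian initial laws and bounded $L$. The models and their dimensions may depend on $\veps$. Let $\Delta=0$, $\alpha>2/3$ and $\log(2+T_\veps)=o(\veps^{4-6\alpha})$. Suppose that some continuous estimator satisfies $\sup_{t\le T_\veps}|X_t-Z_t|\le\veps^\alpha$ with probability tending to one as $\veps\to0$. Then $\sup_{t\le T_\veps}|X_t-m_t|\le2\veps^\alpha$ with probability tending to one, and $\sup_{t\le T_\veps}\|\pi_t-\gamma_t\|_\tv\to0$ in probability.
\end{corollary}

Suppose in addition that $d$, $T_\veps$ and $\sup_{t\le T_\veps}|b(X_t)|$ are bounded by a power of $1/\veps$ with probability tending to one. By Gaussian tail bounds for the increments of $W$, the term $|X_t-X_{[t]}|$ in $p$ is then negligible when $\Delta$ is a large enough power of $\veps$. So the same conclusions are reached with polynomially many evaluations of $(f,Df)$.

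We turn to sharpness. A \emph{$q$-evaluation algorithm} is a randomized procedure that receives the path of $Y$ on $[0,T]$ and outputs a guess $\hat X$ for $X_T$. Its computing power is unlimited, but it has access to $f$ only by asking for $f$ and its derivatives at $q$ adaptively chosen points.

\begin{theorem}\label{thm:sharp}
All the following models have $X_0=0$ and satisfy Assumption \ref{A1} with $L\le2$.
\begin{enumerate}[(a)]
\item Let $d=1$, $b(x)=-x|x|/2$ and $h=0$. Then $\sup_t\EE|X_t|^4\le C\veps^{8/3}$. As $t\to\infty$, the total variation distance from $\pi_t$ to the set of Gaussian laws tends to a positive number that does not depend on $\veps$.

\item Let $d=1$, $b(x)=h(x)=\sqrt{1+x^2}-1$, $\veps\le1$, $M\ge1$ and $T=M\veps^{-2/3}$. Then the estimator $Z=Y$ and the EKF satisfy
\[
\PP\Big(\sup_{t\le T}|X_t-Z_t|>M\veps^{2/3}\Big)\le\frac2M,\qquad
\PP\Big(\sup_{t\le T}|X_t-m_t|<1\Big)\le\frac CM .
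\]

\item Let $\veps\le1/2$, let $n\ge C\vee2\log(1/\veps)$ be an integer, and let $T=\veps^{-2/3}\log(n^3/\veps)$. For each permutation $F$ of $\{-1,1\}^n$ there is a model with $d=n$, $l=2n$, $b(x)=\veps^{2/3}x$ and $|Df|\le1$, in which a continuous estimator satisfies
\[
\PP\Big(\sup_{t\le T}|X_t-Z_t|>n^7\veps^{2/3}\Big)\le C/n .
\]
For every $q$-evaluation algorithm there is an $F$ for which
\[
\PP\big(|X_T-\hat X|\le1\big)\le C/n+(q+1)2^{-n}.
\]

\item In (c), let $\veps=n^{-k}$ for a fixed integer $k\ge1$, and let $F=F_n$ be a one-way permutation. Then $f$ and $Df$ can be evaluated in polynomial time. However, $\PP(|X_T-\hat X|\le1)\to0$ as $n\to\infty$ for every randomized polynomial time algorithm that knows the model and reads values of $Y$ to finite precision.
\end{enumerate}
\end{theorem}

Here one-way means that $F_n$ is computable in polynomial time, while every randomized polynomial time algorithm recovers a uniform $s$ from $F_n(s)$ with probability tending to zero. The existence of such permutations is a standard cryptographic conjecture. Part (c) is unconditional. For $\alpha<2/3$, taking $n=\lfloor\veps^{-(2/3-\alpha)/7}\rfloor$ in (c) gives the lower bound announced in the Introduction.

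Finally, we allow state dependent noise. Up to normalization, the next condition holds under the assumptions of \cite{RBA} when the signal is uniformly elliptic and $Db$ is Lipschitz.

\begin{assumption}\label{A2}
The law of $X_0$ is Gaussian, $\sigma$ is bounded, and $\sigma\sigma^\dagger\ge I$. The maps $f$, $Df$ and $\sigma$ are $L$-Lipschitz, the last in the Hilbert--Schmidt norm.
\end{assumption}

We now compare laws at the scale of the noise. Let $d_\veps(\mu,\nu)$ be the infimum of $\EE\min\{1,|U-V|/\veps\}$ over all couplings with $U\sim\mu$ and $V\sim\nu$. This metric is dominated by total variation.

\begin{theorem}\label{thm:mult}
Let Assumption \ref{A2} hold and let $\veps\le1$.
\begin{enumerate}[(a)]
\item Suppose that $r\ge\veps$ and that some estimator satisfies $\EE|X_s-Z_s|^4\le r^4$ for $s\le t$. Then there is a $\cly_t$-measurable Gaussian law $\gamma$ with $\EE\,d_\veps(\pi_t,\gamma)\le C_Lr^3/\veps^2$, where $C_L$ depends only on $L$.
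\item Let $\Delta=0$. Let $r$, $T$ and the model depend on $\veps$, with $L$ fixed, and suppose that
\[
\veps^2\log(2+T)=o(r^2),\qquad r^6\log(2+T)=o(\veps^4).
\]
If some continuous estimator has $\PP(\sup_{t\le T}|X_t-Z_t|>r)\to0$, then $\sup_{t\le T}|X_t-m_t|\le3r$ with probability tending to one, and $\sup_{t\le T}d_\veps(\pi_t,\gamma_t)\to0$ in probability.
\end{enumerate}
\end{theorem}

\section{An Entropy Inequality}\label{sec:ent}
Say that a Gaussian pair $(U,V)$ has \emph{correlation at most} $\rho\in[0,1]$ if the correlation of any linear functional of $U$ with any linear functional of $V$ is at most $\rho$. This is equivalent to
\begin{equation}\label{corr}
\Cov(V\mid U)\ge(1-\rho^2)\Cov(V),
\end{equation}
and also to the same inequality with $U$ and $V$ exchanged.

\begin{lemma}\label{lem:hyper}
Let $\gamma$ be the law of a Gaussian pair $(U,V)$ with correlation at most $\rho$. Then every probability measure $\nu$ satisfies
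\begin{equation}\label{hyper}
R(\nu_U\|\gamma_U)+R(\nu_V\|\gamma_V)\le(1+\rho)R(\nu\|\gamma),
\end{equation}
where subscripts denote marginals.
\end{lemma}
\begin{proof}
After separate affine changes of coordinates on the supports of $U$ and $V$, the pair splits into independent blocks. Each block is a single standard normal coordinate or a standard normal pair with correlation in $[0,\rho]$. Nelson's theorem \cite{Nel} gives $\EE[g_1(U)g_2(V)]\le\|g_1(U)\|_{p_1}\|g_2(V)\|_{p_2}$ for $p_1,p_2\ge1$ with $(p_1-1)(p_2-1)\ge\rho^2$. Take $p_1=p_2=1+\rho$. For bounded measurable $\phi,\psi$, the Donsker--Varadhan inequality applied to $(\phi(U)+\psi(V))/(1+\rho)$ yields
\[
\int\phi\,d\nu_U+\int\psi\,d\nu_V\le(1+\rho)R(\nu\|\gamma)+\log\int e^\phi d\gamma_U+\log\int e^\psi d\gamma_V .
\]
Move the logarithms to the left and take the supremum over $\phi$ and $\psi$.
\end{proof}

We will apply the lemma to perturbed linear systems with unit noise:
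\begin{equation}\label{lin}
d(X_t,Y_t)=(a_t+A_tX_t+w_t)\,dt+(\sigma_t\,dW_t,\ dB_t),\qquad Y_0=0.
\end{equation}
Here $a,A,\sigma$ are $\{\cly_t\}$-progressive and $\sigma_t\sigma_t^\dagger\ge I$. The perturbation $w$ is any $\{\clf_t\}$-progressive process. Superscripts $b$ and $h$ denote the signal and observation blocks. We keep the notation $\cly_t$ and $\pi_t$ for this system. Note that $w$ amounts to adding to $(W,B)$ the drift
\begin{equation}\label{shift}
u_t=\big(\sigma_t^\dagger(\sigma_t\sigma_t^\dagger)^{-1}w_t^b,\ w_t^h\big),\qquad |u_t|\le|w_t| .
\end{equation}

For the rest of this section let $w=0$, let $a,A,\sigma$ be bounded, and let $X_0$ be Gaussian. We use the theory of conditionally Gaussian processes \cite[Theorems 12.6 and 12.7]{LS}. It states that, given $\cly_t$, the finite dimensional laws of $X$ on $[0,t]$ are Gaussian, and that the conditional mean and covariance of $X_t$ solve the Kalman--Bucy equations. In particular, the covariance satisfies
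\begin{equation}\label{ric}
\dot P=A^bP+P(A^b)^\dagger+\sigma\sigma^\dagger-PJP,\qquad J\doteq(A^h)^\dagger A^h .
\end{equation}
We also have the following Markov property:
\begin{equation}\label{markov}
\text{given $X_s$ and $\cly_s$, the path of $(X,Y)$ after time $s$ is independent of $\clf_s$.}
\end{equation}
To see this, remove the drift of $Y$ by Girsanov's theorem, so that $(W,Y)$ becomes a Brownian motion. Both $X$ on $[s,t]$ and the factor of the density coming from $[s,t]$ depend only on $X_s$, $\cly_s$ and the later increments of $(W,Y)$.

\begin{lemma}\label{lem:corr}
Let $s<s'\le t$ and $q=\max_{s\le v\le s'}|P_v|$. Given $\cly_t$, the pair $(X_s,X_{s'})$ has correlation at most $\exp\{-(s'-s)/(2q)\}$.
\end{lemma}
\begin{proof}
By \eqref{markov}, $\hat P_v=\Cov(X_v\mid X_s,\cly_v)$ solves \eqref{ric} for $v\ge s$ with $\hat P_s=0$. Let $\vartheta_v=1-e^{-(v-s)/q}$, $E=\hat P-\vartheta P$ and $\tilde A=A^b-\frac12(\hat P+\vartheta P)J$. Since $\dot\vartheta=(1-\vartheta)/q$,
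\[
\dot E=\tilde AE+E\tilde A^\dagger+(1-\vartheta)(\sigma\sigma^\dagger-P/q)+\vartheta(1-\vartheta)PJP,\qquad E_s=0 .
\]
The last two terms are nonnegative definite on $[s,s']$, so $E_{s'}\ge0$ by variation of constants. This is \eqref{corr}, and it proves the lemma for $t=s'$.

As $t$ increases beyond $s'$, $\Cov(X_s\mid X_{s'},\cly_t)$ stays constant by \eqref{markov}. Meanwhile $\Cov(X_s\mid\cly_t)$ does not increase. Indeed, by the Riccati equation for the enlarged state $(X_s,X_t)$, its derivative is $-\Xi_tJ_t\Xi_t^\dagger$ with $\Xi_t=\Cov(X_s,X_t\mid\cly_t)$. Hence the exchanged form of \eqref{corr} continues to hold.
\end{proof}

\section{Two Key Lemmas}\label{sec:key}
Both lemmas concern the system \eqref{lin}. In the first, the perturbation is small in mean square and we control the covariance $\Sigma_s$ of the true filter $\pi_s$.

\begin{lemma}\label{key1}
Let $a,A,\sigma$ be constant on the half-open intervals of a deterministic uniform partition of $[0,t]$. Suppose that $\EE|X_s|^2<\infty$, $\EE|\Sigma_s|^2\le1$ and $\EE|w_s|^2\le\eta^2$ for all $s\le t$. Then
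\[
\Big(\EE\sqrt{\cld(\pi_t)}\Big)^2\le32\eta^2+16(1+t)^{-3/2}\cld(\pi_0).
\]
\end{lemma}

In the second, the perturbation is bounded and we control the covariance of the approximating filter.

\begin{lemma}\label{key2}
Let $a,A,\sigma$ be bounded, let $X_0$ be Gaussian, and let $|w|\le\eta$. Let $\gamma_t=N(m_t,P_t)$ be the Kalman--Bucy filter computed from $Y$ as if $w$ were zero. Then for all $T,\delta>0$,
\[
\PP\Big(\text{for some rational }t\le T:\ \max_{s\le t}|P_s|\le41\text{ and }\|\pi_t-\gamma_t\|_\tv>\delta\Big)\le9(1+T)e^{-c\delta^2/\eta^2}.
\]
\end{lemma}

\section{Proofs of Lemmas \ref{key1} and \ref{key2}}\label{sec:pfkey}
\subsection{Proof of Lemma \ref{key1}}
We may assume that $\cld(\pi_0)<\infty$. Refine the partition to $t_k=k\tau$, $0\le k\le N$, where $\tau=t/N$. Define the $\cly_{t_k}$-measurable variables
\[
D_k=\cld(\pi_{t_k}),\qquad g_k=\EE\Big[\int_{t_k}^{t_{k+1}}|w_s|^2ds\ \Big|\ \cly_{t_k}\Big],
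\]
\[
q_k=e^{2\tau|A_{t_k}|}\big(|\Sigma_{t_k}|+\tau|\sigma_{t_k}|^2\big),\qquad\rho_k=e^{-\tau/(2q_k)}.
\]

\emph{Step 1: one interval.} We claim that
\begin{equation}\label{onestep}
\EE[D_{k+1}\mid\cly_{t_k}]\le\rho_kD_k+g_k .
\end{equation}
By induction we may assume that $D_k$ is finite. Work conditionally on $\cly_{t_k}$, so that the coefficients on $[t_k,t_{k+1})$ are constants. Let $\mathsf P$ be the law of $(X,Y)$ on this interval. Let $\mathsf Q$ be the law of the system with $w=0$ and with the signal started from $\pi_{t_k}^G$.

The law of a Brownian motion with an added adapted drift $u$ has entropy at most $\frac12\EE\int|u|^2$ relative to Wiener measure (see \cite{BD,Leh}). By \eqref{shift}, the chain rule and data processing,
\[
R(\mathsf P\|\mathsf Q)\le D_k+g_k/2 .
\]
Let $\nu$ and $\gamma$ be the conditional laws of $(U,V)=(X_{t_k},X_{t_{k+1}})$ given the path of $Y$, under $\mathsf P$ and $\mathsf Q$ respectively. Let $e_Y\ge0$ be the relative entropy of the two laws of $Y$. The chain rule gives
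\[
\EE_{\mathsf P}R(\nu\|\gamma)+e_Y\le D_k+g_k/2,\qquad \EE_{\mathsf P}R(\nu_U\|\gamma_U)+e_Y\ge D_k .
\]
The solution of \eqref{ric} started from $\Sigma_{t_k}$ has norm at most $q_k$ on the interval. So $\gamma$ has correlation at most $\rho_k$ by Lemma \ref{lem:corr}. Lemma \ref{lem:hyper} now gives
\[
\EE_{\mathsf P}R(\nu_V\|\gamma_V)\le(1+\rho_k)(D_k+g_k/2-e_Y)-(D_k-e_Y)\le\rho_kD_k+g_k .
\]
Since $\nu_V=\pi_{t_{k+1}}$ and $\gamma_V$ is Gaussian, \eqref{onestep} follows.

\emph{Step 2: iteration.} The factors $\rho_k$ are random and may be correlated with $D_k$, so we separate them first. Let $\xi_{k+1}=D_{k+1}/(\rho_kD_k+g_k)$, with $0/0=0$. Put
\[
M_k=\prod_{i=k+1}^N\xi_i,\qquad \Pi_k=\prod_{i=k}^{N-1}\rho_i,\qquad\Gamma=\max_{0\le k\le N}(1+t-t_k)^{3/2}\,\Pi_k .
\]
By \eqref{onestep}, $\EE[M_k\mid\cly_{t_k}]\le1$. Solving the recursion $D_{k+1}=\xi_{k+1}(\rho_kD_k+g_k)$, we obtain
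\[
D_N=D_0M_0\Pi_0+\sum_{k<N}g_kM_k\Pi_{k+1}\le\Gamma\Big(\frac{D_0M_0}{(1+t)^{3/2}}+\sum_{k<N}\frac{g_kM_k}{(1+t-t_{k+1})^{3/2}}\Big).
\]
We have $\EE[g_kM_k]\le\tau\eta^2$ and $\sum_k\tau(1+t-t_{k+1})^{-3/2}\le2+\tau$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{cs}
\big(\EE\sqrt{D_N}\big)^2\le\EE[\Gamma]\,\big((1+t)^{-3/2}D_0+(2+\tau)\eta^2\big).
\end{equation}

\emph{Step 3: the bound on $\EE\Gamma$.} Fix $\iota>0$ and let $\bar q(s)=(1+\iota)(|\Sigma_{t_k}|+\iota)$ for $s\in[t_k,t_{k+1})$. Then $\EE\bar q(s)^2\le(1+\iota)^4$. The coefficients take finitely many values along each path, and these do not depend on $N$. Hence, with probability tending to one as $N\to\infty$, $q_k\le\bar q(t_k)$ for all $k$.

Let $\varphi(v)=\exp\{-\frac12\int_{t-v}^tds/\bar q(s)\}$, which decreases in $v$. On the event just described, $\Pi_k\le\varphi(t-t_k)$, and therefore
\[
\Gamma\le1+\frac32\int_0^t(1+v)^{1/2}\varphi(v)\,dv .
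\]
The inequality $e^{-x}\le x^{-2}$ and Jensen's inequality give
\[
\EE\varphi(v)\le\frac4{v^2}\,\EE\Big(\frac1v\int_{t-v}^t\bar q(s)ds\Big)^2\le\frac{4(1+\iota)^4}{v^2}.
\]
We use $\varphi\le1$ for $v\le2$. For $v\ge2$ we use the last bound and $1+v\le3v/2$. Since $\Gamma\le(1+t)^{3/2}$ always and $\iota$ is arbitrary,
\[
\limsup_{N\to\infty}\EE\Gamma\le3\sqrt3+6\sqrt3<16 .
\]
Letting $N\to\infty$ in \eqref{cs} completes the proof. \qed

\subsection{Proof of Lemma \ref{key2}}
With $u$ as in \eqref{shift}, let
\[
\Lambda_{s,t}=\exp\Big\{\int_s^t\langle u_v,d(W,B)_v\rangle+\frac12\int_s^t|u_v|^2dv\Big\},\qquad d\QQ=\Lambda_{0,T+1}^{-1}\,d\PP .
\]
Under $\QQ$ the pair $(X,Y)$ solves \eqref{lin} with $w=0$, and its filter is $\gamma_t$. Fix an integer $0\le n\le T$ and a time $t\in[n,n+1]$. Write $\EE_t=\EE[\,\cdot\mid\cly_t]$. For $s\le t$, let $\Phi(s)$ be the entropy of the $\PP$-law of $X_s$ given $\cly_t$ relative to the corresponding $\QQ$-law. Thus $\Phi(t)=R(\pi_t\|\gamma_t)$. Put
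\[
K(s)=\EE_t\log\Lambda_{s,t}+\log\EE_t\Lambda_{s,t}^{-1}\ \ge0.
\]

\emph{Step 1: a bound for each observation path.} Let $s<s'\le t$. Let $\nu$ and $\gamma$ be the laws of $(U,V)=(X_s,X_{s'})$ given $\cly_t$, under $\PP$ and $\QQ$. Set $\clg=\clf_s\vee\cly_t$. By Bayes' formula, the density of $\PP(\cdot\mid\clg)$ with respect to $\QQ(\cdot\mid\clg)$ on $\clf_t$ is $\Lambda_{s,t}\EE[\Lambda_{s,t}^{-1}\mid\clg]$. By \eqref{markov}, the $\QQ$-law of $V$ given $\clg$ is $\gamma_{V|U}$. Convexity of relative entropy, data processing and Jensen's inequality give
\[
\int R(\nu_{V|U}\|\gamma_{V|U})\,d\nu_U\le\EE_t\log\big(\Lambda_{s,t}\EE[\Lambda_{s,t}^{-1}\mid\clg]\big)\le K(s).
\]
Hence
\begin{equation}\label{chain}
R(\nu\|\gamma)\le\Phi(s)+K(s).
\end{equation}
Similarly, $K(0)$ is the entropy of $\PP(\cdot\mid\cly_t)$ relative to $\QQ(\cdot\mid\cly_t)$ on $\clf_t$. In particular, $\Phi$ is finite and $\Phi(0)\le K(0)$.

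Suppose that $\max_{s\le t}|P_s|\le41$, and let $\rho=e^{-1/82}$. For integers $k<n$, Lemmas \ref{lem:hyper} and \ref{lem:corr} together with \eqref{chain} give
\[
\Phi(k+1)\le\rho\,\Phi(k)+2K(k).
\]
Also $\Phi(t)\le\Phi(n)+K(n)$ by \eqref{chain}. Therefore
\begin{equation}\label{geom}
R(\pi_t\|\gamma_t)\le3\sum_{j=0}^n\rho^{j-1}K(n-j).
\end{equation}

\emph{Step 2: the size of $K$.} For a centered random variable $\xi$ and $\beta>0$,
\begin{equation}\label{elem}
\log\EE e^\xi\le\beta\big(1+\log\EE e^{\xi^2/\beta}\big).
\end{equation}
For $\beta\le1$ this follows from $e^x\le x+e^{x^2}$ and Jensen's inequality. For $\beta>1$ it follows from $x\le\beta/4+x^2/\beta$.

Fix $j\le n$ and let $M_s=\int_{n-j}^s\langle u,d(W,B)\rangle$ for $n-j\le s\le n+1$. Its quadratic variation is at most $v=(j+1)\eta^2$, so $\PP(\sup_s|M_s|>x)\le2e^{-x^2/(2v)}$. Integrating this bound shows that
\[
\Theta_{n,j}\doteq\exp\big\{\sup_sM_s^2/(4v)\big\}\quad\text{satisfies}\quad\EE\Theta_{n,j}\le3 .
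\]
Let $\xi=\EE_tM_t-M_t$. Then $K(n-j)\le v/2+\log\EE_te^{\xi}$. Since $\xi^2\le2M_t^2+2\EE_tM_t^2$, Jensen's inequality gives $\EE_te^{\xi^2/(16v)}\le\EE_t\Theta_{n,j}$. Applying \eqref{elem} conditionally, with $\beta=16v$, we get
\begin{equation}\label{Kbd}
K(n-j)\le17(j+1)\eta^2\big(1+\log\EE_t\Theta_{n,j}\big).
\end{equation}

\emph{Step 3: conclusion.} Let $\Theta_n$ be the average of $\Theta_{n,0},\dots,\Theta_{n,n}$ with weights proportional to $(j+1)\rho^j$. It does not depend on $t$, and $\EE\Theta_n\le3$. By \eqref{geom}, \eqref{Kbd} and concavity of the logarithm,
\[
R(\pi_t\|\gamma_t)\le C\eta^2\big(1+\log\EE[\Theta_n\mid\cly_t]\big)\quad\text{a.s.\ on }\{\max_{s\le t}|P_s|\le41\}.
\]
This holds simultaneously for all rational $t\in[n,n+1]$. By the inequalities of Pinsker and Doob, the event in the lemma occurs for such a $t$ with probability at most $3e\cdot e^{-2\delta^2/(C\eta^2)}$. Summing over $n$ proves the lemma. \qed

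\section{Proofs of Theorems \ref{thm:bvm}, \ref{thm:ekf} and \ref{thm:mult}}\label{sec:pfmain}
The rescaled process
\begin{equation}\label{scale}
t\mapsto r^{-1}(X,Y)_{r^2t/\veps^2}
\end{equation}
solves \eqref{model} with unit noise and with $f$ replaced by $x\mapsto r\veps^{-2}f(rx)$. The derivative of this map is $\kappa$-Lipschitz. The filter and the EKF of the new model are the rescaled versions of $\pi$ and $\gamma$. In the first two proofs we may therefore assume that $\veps=r=1$ and
\begin{equation}\label{taylor}
|f(x)-f(z)-Df(z)(x-z)|\le\tfrac\kappa2|x-z|^2 .
\end{equation}

\subsection{Proof of Theorem \ref{thm:bvm}}
Since $|\Sigma_s|\le\tr\Sigma_s\le\EE[|X_s-Z_s|^2\mid\cly_s]$, we have $\EE|\Sigma_s|^2\le1$. Take a uniform partition of $[0,t]$, and let $z_s$ be the value of $Z$ at the last partition point not exceeding $s$. The model has the form \eqref{lin} with
\begin{equation}\label{coef}
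a_s+A_sx=f(z_s)+Df(z_s)(x-z_s)
\end{equation}
and $|w_s|\le\frac\kappa2|X_s-z_s|^2$. The process $X$ is uniformly continuous in $L^4$ on $[0,t]$. Hence $\sup_s\EE|w_s|^2\le\kappa^2/4+o(1)$ as the mesh tends to zero. Lemma \ref{key1} gives the first assertion, and Pinsker's inequality gives the second. \qed

\subsection{Proof of Theorem \ref{thm:ekf}}
\emph{Step 1: localization.} Fix $M>|m_0|$ and define the $\{\cly_t\}$-stopping time
\[
\theta=S\wedge\inf\{t:\ |m_t-Z_t|\ge2\ \text{ or }\ \tr P_t\ge41\ \text{ or }\ |m_t|\ge M\}.
\]
The EKF does not explode on $[0,\theta]$. For $t\le\theta$ define $a_t,A_t$ by \eqref{coef} with $z_t=m_{[t]}$, and set them to zero afterwards. These coefficients are bounded, and $(X,Y)$ solves \eqref{lin} with $w_t=f(X_t)-a_t-A_tX_t$. By \eqref{ekf}, the Kalman--Bucy filter with these coefficients is the EKF up to time $\theta$.

Let $\eta=8\kappa$, and let $E_t$ be the event that $|X_s-Z_s|\vee|X_s-X_{[s]}|\le1$ for all $s\le t$. On $E_t\cap\{t\le\theta\}$ we have, for $s\le t$,
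\[
|X_s-z_s|\le|X_s-X_{[s]}|+|X_{[s]}-Z_{[s]}|+|Z_{[s]}-m_{[s]}|\le4,
\]
provided that $\theta>0$. In view of \eqref{taylor}, the decreasing events $E_t\in\clf_t$ satisfy
\begin{equation}\label{facts}
\begin{gathered}
\PP(E_\theta^c)\le p,\ \text{ and on }E_t\cap\{t\le\theta\}:\\
|X_t-Z_t|\le1\quad\text{and}\quad|w_s|\le\eta\ \text{ for all }s<t .
\end{gathered}
\end{equation}

\emph{Step 2: comparison with a bounded perturbation.} Let $\tilde\PP$ be obtained from $\PP$ by the Girsanov transformation on $[0,T+1]$ that replaces $w$ by $w1_{\{|w|\le\eta\}}$. The transformed equation has drift of linear growth and so does not explode. By the usual localization argument, the density is a true martingale. Let $\tilde\pi_t$ be the filter under $\tilde\PP$. Lemma \ref{key2} applies to it.

By \eqref{facts}, the density at time $t$ equals $1$ on $E_t\cap\{t\le\theta\}$. This has two consequences. First, $\PP$ and $\tilde\PP$ agree on the $\clf_\theta$-measurable subsets of $E_\theta$. Hence
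\begin{equation}\label{close}
\tilde\PP(E_\theta^c)\le p,\qquad|\PP(H)-\tilde\PP(H)|\le p\quad\text{for }H\in\clf_\theta .
\end{equation}
Second, on $\{t\le\theta\}$ Bayes' formula shows that the measures $\PP(X_t\in\cdot\,,E_t\mid\cly_t)$ and $\tilde\PP(X_t\in\cdot\,,E_t\mid\cly_t)$ are proportional. On this event $E_t^c\subset E_\theta^c$, so
\begin{equation}\label{two}
\|\pi_t-\tilde\pi_t\|_\tv\le\PP(E_\theta^c\mid\cly_t)\vee\tilde\PP(E_\theta^c\mid\cly_t).
\end{equation}

Let $H$ be the event that $E_\theta$ occurs and that, for all rational $t\le\theta$, each of
\[
\PP(E_\theta^c\mid\cly_t),\qquad\tilde\PP(E_\theta^c\mid\cly_t),\qquad\|\tilde\pi_t-\gamma_t\|_\tv
\]
is at most $\delta/2$. Doob's inequality controls the first quantity under $\PP$ and the second under $\tilde\PP$. Lemma \ref{key2} controls the third under $\tilde\PP$, because $\tilde\pi_0=\gamma_0$ and $\max_{s\le t}|P_s|\le41$ for $0<t\le\theta$. Using \eqref{close} to return to $\PP$, we obtain
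\[
\PP(H^c)\le2p+4p/\delta+9(1+T)e^{-c\delta^2/\eta^2}.
\]
After adjusting $c$, this is at most \eqref{prob}.

\emph{Step 3: closing the loop.} Work on $H$ and let $t\le\theta$ be rational. By \eqref{two}, $\|\pi_t-\gamma_t\|_\tv\le\delta$. The closed unit ball around $Z_t$ has $\pi_t$-mass at least $1-\delta/2$. Its $\gamma_t$-mass is therefore at least $1-3\delta/2\ge3/4$. A closed convex set that misses the mean of a Gaussian law has mass at most $1/2$, so $|m_t-Z_t|\le1$.

It follows that $G\sim N(0,P_t)$ satisfies $|G|>2$ with probability at most $1/4$. On the other hand, $\EE|G|^4\le3(\tr P_t)^2$. If $P_t\ne0$, the Paley--Zygmund inequality shows that $|G|^2>\tr P_t/10$ with probability at least $0.27$. Thus $\tr P_t\le40$.

By continuity, $|m_t-Z_t|\le1$ and $\tr P_t\le40$ on all of $[0,\theta]$. Hence $\theta=S$ on $H\cap\{\sup_{t\le T}|Z_t|<M-1\}$. On this event $|X_t-m_t|\le2$ for all $t\le S$. The total variation bound extends from rational times to all $t\le S$, since $\pi$ and $\gamma$ are weakly continuous and total variation is weakly lower semicontinuous. Letting $M\to\infty$ completes the proof. \qed

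\subsection{Proof of Theorem \ref{thm:mult}}
In this proof the constants depend on $L$, and we work in the original variables. A change in the diffusion coefficient cannot be handled by Girsanov's theorem, so we first move it into a small correction of the state. Given a $\{\cly_t\}$-progressive process $z$, define
\[
d\zeta_t=-\zeta_t\,dt+\veps\big(\sigma(X_t)-\sigma(z_t)\big)dW_t,\quad\zeta_0=0,\qquad X^\circ=X-\zeta .
\]
Then $dX_t^\circ=(b(X_t)+\zeta_t)dt+\veps\sigma(z_t)dW_t$. So $(X^\circ,Y)$ solves \eqref{lin}, with the noise multiplied by $\veps$, for the coefficients \eqref{coef} and $\sigma_t=\sigma(z_t)$. The perturbation satisfies
\begin{equation}\label{wmult}
|w_t|\le\tfrac L2|X_t-z_t|^2+(L+1)|\zeta_t| .
\end{equation}
The rescaling \eqref{scale} with a radius $r'$ multiplies $w$ by $r'/\veps^2$. Let $\pi_t^\circ$ be the law of $X_t^\circ$ given $\cly_t$.

(a) Choose $z$ as in the proof of Theorem \ref{thm:bvm}, with mesh so small that $\|X_s-z_s\|_4\le2r$. The Burkholder--Davis--Gundy inequality, whose constants do not depend on the dimension, and Minkowski's inequality give $\|\zeta_s\|_4\le C\veps r$. Since $\veps\le r\wedge1$, we get $\|w_s\|_2\le Cr^2$ and $\|X_s^\circ-Z_s\|_4\le r'\doteq Cr$. After rescaling by $r'$, Lemma \ref{key1} gives
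\[
\EE\|\pi_t^\circ-(\pi_t^\circ)^G\|_\tv\le Cr^3/\veps^2 .
\]
Finally, $\EE\,d_\veps(\pi_t,\pi_t^\circ)\le\EE|\zeta_t|/\veps\le Cr\le Cr^3/\veps^2$.

(b) The hypotheses imply $\veps=o(r)$ and $r^2=o(\veps)$. Let $r'=2r$ and $S=T$. Define $\theta$ as in the proof of Theorem \ref{thm:ekf}, after rescaling by $r'$, and take $z_t=m_{t\wedge\theta}$. After $\theta$, set $a$ and $A$ to zero and include the whole drift in $w$. Let
\[
E_t=\{|X_s-Z_s|\le r\text{ and }|\zeta_s|\le r^2\text{ for all }s\le t\}.
\]
Before $\theta$, and as long as $|X-Z|\le r$, we have $|X-z|\le5r$. By \eqref{wmult}, on $E_t\cap\{t\le\theta\}$ we thus have $|X_t^\circ-Z_t|\le r'$ and $|w_s|\le Cr^2$ for $s<t$.

To bound $\PP(E_\theta^c)$, let $\mathcal M$ be the martingale that drives $\zeta$, stopped at $\theta$ or when $|X-Z|$ first exceeds $r$. The trace of its quadratic variation grows at rate at most $C\veps^2r^2$. By the dimension free exponential inequality for continuous martingales \cite{KS}, its oscillation on a unit interval exceeds $x$ with probability at most $Ce^{-cx^2/(\veps r)^2}$. Up to the stopping time,
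\[
\zeta_t=e^{-t}\mathcal M_t+\int_0^te^{-(t-s)}(\mathcal M_t-\mathcal M_s)ds .
\]
So $|\zeta|\le Cx$ if all these oscillations are at most $x$. Taking $x=r^2/C$, we find
\[
\PP(E_\theta^c)\le\PP\Big(\sup_{t\le T}|X_t-Z_t|>r\Big)+C(1+T)e^{-cr^2/\veps^2}\to0,
\]
uniformly in $M$.

After rescaling, \eqref{facts} therefore holds for $X^\circ$ with $\eta=Cr^3/\veps^2$ and $p\to0$. Under the Girsanov transformation of Step 2, $(X,\zeta)$ has bounded diffusion coefficients and drift of linear growth. So Steps 2 and 3 apply with $X^\circ$ in place of $X$. Their error term tends to zero because $r^6\log(2+T)=o(\veps^4)$. Choosing $M$ large for each $\veps$, we conclude that with probability tending to one, $\theta=T$ and $|m-Z|\le2r$ on $[0,T]$. On the same event $|X-m|\le3r$, and for rational $t\le T$,
\[
d_\veps(\pi_t,\gamma_t)\le r^2/\veps+\PP(E_\theta^c\mid\cly_t)+\|\pi_t^\circ-\gamma_t\|_\tv\le r^2/\veps+3\delta/2 .
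\]
This extends to all $t\le T$ by weak continuity. Since $\delta$ is arbitrary, the proof is complete. \qed

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}
\subsection{Proof of (a) and (b)}
In (a), $X_t=\veps^{2/3}\xi_{\veps^{2/3}t}$, where $\xi$ solves the same equation with unit noise. By It\^o's formula, $\frac d{dt}\EE\xi^4=-2\EE|\xi|^5+6\EE\xi^2\le C-\EE\xi^4$, which gives the moment bound. The diffusion $\xi$ is positive recurrent, so its law converges in total variation to the law with density proportional to $e^{-|x|^3/3}$. This limit lies outside the closed set of Gaussian laws. Since $h=0$, the filter is the law of $X_t$, and (a) follows.

In (b), $Y-X=\veps(B-W)$, so the first bound is Kolmogorov's maximal inequality. Since $b(0)=h'(0)=0$, the EKF has $m\equiv0$. The expected time for $X$ to reach $1$ is
\[
\frac2{\veps^2}\int_0^1\int_{-\infty}^y\exp\Big\{-\frac2{\veps^2}\int_z^yb(x)dx\Big\}dz\,dy .
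\]
We have $b(x)\ge(x^2\wedge1)/3$. For $z<-1$ this gives $\int_z^yb\ge|z|/9$, so that region contributes at most $9$. For $z\ge-1$ it gives
\[
\int_z^yb\ge(y^3-z^3)/9\ge c\,(y-z)\big(y^2+(y-z)^2\big).
\]
Scaling $y$ and $z$ by $\veps^{2/3}$ shows that this region contributes at most $C\veps^{-2/3}$. Markov's inequality gives the second bound. \qed

\subsection{Proof of (c) and (d)}
\emph{The model.} Fix a piecewise polynomial $C^2$ function $\phi:[0,\infty)\to[0,1]$, with rational coefficients, that vanishes on $[0,1]$ and equals $1$ on $[2,\infty)$. For $x\in\RR^n$ let $\chi(x)=\prod_i\phi(|x_i|/n^3)$. Define $H:\RR^n\to\RR^{2n}$ by
\[
H_i(x)=\tfrac12\sqrt{1+x_i^2},\qquad H_{n+i}(x)=3n\,F_i(\sgn x)\,\chi(x),\qquad1\le i\le n .
\]
This map is $C^2$ because $\chi$ vanishes near the coordinate hyperplanes. We have $|D\chi|\le Cn^{-5/2}$ and $|D^2\chi|\le Cn^{-5}$. So for large $n$ the first and second derivatives of $H$ have norm at most $1$. Let $h(x)=\veps^{4/3}H(\veps^{-2/3}x)$. Then $L\le1$ and $|Df|\le\sqrt2\,\veps^{2/3}\le1$.

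The rescaling \eqref{scale} with $r=\veps^{2/3}$ turns $(X,Y)$ into the solution of
\[
d\xi=\xi\,d\tau+dW,\qquad d\Upsilon=H(\xi)d\tau+dB,\qquad\xi(0)=0,
\]
and turns $T$ into $\tau_*=\log(n^3/\veps)\le n$. Write $\xi_i(\tau)=e^\tau G_i-U_i(\tau)$, where
\[
G_i=\int_0^\infty e^{-v}dW_i(v),\qquad U_i(\tau)=\int_\tau^\infty e^{\tau-v}dW_i(v).
\]
Each $G_i$ is $N(0,\frac12)$, and each $U_i$ is a stationary Ornstein--Uhlenbeck process. Let $\Omega_0$ be the event that, for all $i,j$,
\[
n^{-2}\le|G_i|\le n,\qquad\sup_{\tau\le n}|U_i(\tau)|\le n,\qquad\sup_{\tau\le n}|B_j(\tau)|\le n .
\]
Gaussian tail bounds and the boundedness of the density of $G_i$ give $\PP(\Omega_0^c)\le C/n$. Let $s=\sgn G$ and $\tau_1=\log(3n^5)$. On $\Omega_0$, for $\tau\le n$,
\begin{equation}\label{signs}
\chi(\xi(\tau))\ne0\ \text{ implies }\ \sgn\xi(\tau)=s,\qquad\chi(\xi(\tau))=1\ \text{ if }\ \tau\ge\tau_1 .
\end{equation}
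The first claim holds because $|\xi_i|>n^3>|U_i|$ when $\chi\neq0$. The second holds because $|\xi_i|\ge3n^3-n$ after $\tau_1$.

\emph{An accurate estimator.} Work on $\Omega_0$. The increment of $\Upsilon_{n+i}$ over $[\tau_1,\tau_1+1]$ is within $2n$ of $3nF_i(s)$. Applying $F^{-1}$ to the signs of these increments gives a vector $\hat s$ that equals $s$. Also $2H_i(\xi(\tau))=e^\tau|G_i|+O(n)$. Hence, for $\tau_1+1\le\tau\le n$,
\[
\hat s_i\,\frac{2\big(\Upsilon_i(\tau)-\Upsilon_i(\tau-1)\big)}{1-e^{-1}}=\xi_i(\tau)+O(n).
\]
Use the left side as the estimator after time $\tau_1+2$. Use $0$ before time $\tau_1+1$, and in between multiply the left side by $\tau-\tau_1-1$. Up to time $\tau_1+2$, all coordinates of $\xi$ and of the estimator are $O(n^6)$. The Euclidean error is thus at most $Cn^{13/2}\le n^7$ throughout. This proves the first assertion of (c).

\emph{The lower bound.} On $\Omega_0$ we have $s_i\xi_i(\tau_*)\ge n/\veps-n$, so $s_i(X_T)_i>1$ for every $i$. Therefore $|X_T-\hat X|\le1$ implies $\sgn\hat X=s$.

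By the symmetries $W_i\mapsto-W_i$, the vector $s$ is uniform and independent of $(\bar\xi,B)$, where $\bar\xi_i=s_i\xi_i$. Define
\[
\bar\Upsilon_i(\tau)=\int_0^\tau H_i(\bar\xi)dv+B_i(\tau),\qquad
\bar\Upsilon_{n+i}(\tau)=3nF_i(s)\int_0^\tau\chi(\bar\xi)dv+B_{n+i}(\tau).
\]
By \eqref{signs}, $\bar\Upsilon=\Upsilon$ on $[0,\tau_*]$ when $\Omega_0$ occurs. Moreover, $\bar\Upsilon$ can be generated from the single value $F(s)$ and independent randomness. Evaluating $f$ and its derivatives at $x$ requires only the value $F(\sgn x)$. Running a $q$-evaluation algorithm on $\bar\Upsilon$ therefore recovers $s$ from $F(s)$, using $q$ evaluations of $F$, with probability at least
\begin{equation}\label{reduct}
\PP(|X_T-\hat X|\le1)-C/n .
\end{equation}
Now let $F$ be a uniformly random permutation. Until $s$ has been queried, it is conditionally uniform on the points not yet queried. So the chance that it is one of the $q$ queries or the final guess is at most $(q+1)2^{-n}$. The same bound then holds for at least one $F$, which proves (c).

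For (d) it remains to check that this reduction runs in polynomial time when $\veps=n^{-k}$. The formula for $H$ shows that $f$ and $Df$ can be evaluated in polynomial time. On $[0,\tau_*]$ the second moments of $\xi$ are polynomial in $n$, and the drift of $\bar\Upsilon$ is $1$-Lipschitz in $\bar\xi$. Replace $\bar\xi$ by its step approximation on a grid of mesh $n^{-k'}$, with values rounded to the same precision. For a large constant $k'$, Girsanov's theorem and Pinsker's inequality show that the law of $\bar\Upsilon$ changes by at most $1/n$ in total variation. The modified process is determined by $F(s)$, by $G$, by the grid values of $\xi$, and by $B$. Only polynomially many values of $B$ are read, and they can be sampled successively by Brownian bridges. All these Gaussian variables can be generated to the required precision in polynomial time, with negligible error. Since $F$ is one-way, \eqref{reduct} shows that $\PP(|X_T-\hat X|\le1)\to0$. \qed

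\end{document}
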